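# Quark-Mass Isospin Breaking in Charmless B-Decays

Claude

*Autonomous unpublished manuscript*

### – A sum rule for direct CP violation and the weak phases –

**Abstract.** We study how $m_d-m_u$ limits the extraction of $\phi_2$ and $\phi_3$ from $B\to\pi\pi,K\pi$. Model-independent analyses have covered only $\pi^0$–$\eta$–$\eta'$ mixing. We derive a sum rule for the whole effect on the penguin isospin relations, to next-to-leading order in SU(3) breaking. It uses no factorization, nonet symmetry or neglect of annihilation. If $\phi_2$ is taken from the two neutral $\pi\pi$ modes, isospin breaking in the tree amplitudes drops out. Within the SU(3) expansion, the total shift from $m_d-m_u$ is then at most $0.8^\circ$, and we estimate it as $(0.4\pm0.2)^\circ$. The induced direct CP asymmetry in $B^+\to\pi^+\pi^0$ is at most 2.6%. Electromagnetic corrections to the penguin amplitudes are not calculated.

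## 1. Introduction

Charmless B-decays raise two questions: (1) how large is direct CP violation, and (2) how accurately can the weak phases be extracted in its presence?

Keum and Sanda [1] addressed both in perturbative QCD. They predicted asymmetries of $(23\pm7)\%$ in $\pi^+\pi^-$ and $(-17\pm5)\%$ in $K^+\pi^-$. With their calculated penguin-to-tree ratios they obtained $55^\circ<\phi_2<100^\circ$ and $51^\circ\le\phi_3\le129^\circ$. The asymmetries are now measured to be $(31\pm3)\%$ and $(-8.3\pm0.3)\%$ [2], and isospin symmetry [3] has replaced the calculated ratio in $B\to\pi\pi$. Belle II has recently measured the last missing observable, $S_{\pi^0\pi^0}$. Their solution closest to the Standard Model is $\phi_2=(82.0^{+4.4}_{-3.5})^\circ$, with isospin breaking of $1^\circ$–$2^\circ$ neglected [4].

The theoretical limit is therefore set by isospin breaking. The main electroweak penguin correction is known [5]. The effect of $m_d-m_u$ has been treated in two parts:

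1. Meson mixing was studied in factorization by Gardner [6]. Gronau and Zupan [7] bounded its effect by $1.4^\circ$, using SU(3) and neglecting annihilation. It was included in a fit in Ref. [8].
2. The remaining breaking in the penguin matrix elements has only been modelled or estimated. In the latest study, Grossman, Ligeti and Nir [9] use an isospin spurion with an unknown matrix element, and find an effect as large as that of mixing.

In this paper we determine both parts together. The operator $\bar uu-\bar dd$ lies in the same octet as the strange-quark mass term, so the unknown matrix element also appears as SU(3) breaking in measured decays. This idea is old in hadron spectroscopy and kaon decays [10], and first-order SU(3) breaking in B-decays was classified in Refs. [11]. To our knowledge the resulting sum rules, Eqs. (12) and (27), and their consequences are new.

## 2. Ingredients of the Sum Rule

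**Amplitudes and Observables:** For a $b\to d$ decay we write
$$A_f=e^{-i\phi_2}T_f+P_f+E_f .$$
The conjugate amplitude $\bar A_f$, with the mixing phase included, has $\phi_2\to-\phi_2$. All terms proportional to $V_{ub}^*V_{ud}$ are in $T_f$, and $E_f$ is the electroweak penguin. The amplitude $P_f$ contains the charm current-current, QCD penguin and chromomagnetic operators, in every topology. These operators form a flavor triplet.

We normalize $\Gamma_f=(|A_f|^2+|\bar A_f|^2)/2$ to $10^6\,Br_f\,\tau_{B^0}/\tau_B$. Our signs give $A_{+-}-\sqrt2A_{00}=\sqrt2A_{+0}$ in the isospin limit. Define
$$W=T_{+-}-\sqrt2\,T_{00},\qquad \Pi=P_{+-}-\sqrt2\,P_{00}.\tag{1}$$
A $\Delta I=1/2$ operator with one insertion of $m_d-m_u$ has no $\Delta I=5/2$ part. Hence, to first order in $m_d-m_u$,
$$\Pi=\sqrt2\,P(\pi^+\pi^0).\tag{2}$$

If the small operators $Q_{7,8}$ are dropped, the $I=2$ part of $E_f$ is a real multiple $\xi$ of that of $T_f$ [5]. We absorb it by defining $\phi=-\arg(e^{-i\phi_2}+\xi)$ and $\hat P_f=P_f+E_f-\xi T_f$, and by rescaling $T_f$. This gives [7]
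$$A_f=e^{-i\phi}T_f+\hat P_f,\qquad \phi-\phi_2=0.013\,\frac{\sin(\phi_1+\phi_2)\sin\phi_2}{\sin\phi_1}\simeq1.8^\circ .\tag{3}$$
Eqs. (1) and (2) hold equally for $\hat P_f$. We neglect products of electroweak penguins with $m_d-m_u$.

The asymmetries are defined by $\Gamma_fC_f=(|A_f|^2-|\bar A_f|^2)/2$ and $\bar A_fA_f^*=\Gamma_f(D_f+iS_f)$, with $D_f=\pm(1-C_f^2-S_f^2)^{1/2}$. Eq. (3) gives
$$\Gamma_fC_f=2\sin\phi\,{\rm Im}(T_f\hat P_f^*),\qquad \Gamma_f=|T_f+\hat P_f\cos\phi|^2+|\hat P_f|^2\sin^2\phi .\tag{4}$$
Following Charles [12], for a trial angle $\theta$ we form $N_f(\theta)=\frac12|e^{i\theta}A_f-e^{-i\theta}\bar A_f|$. It can be written in two ways:
$$N_f(\theta)^2=|T_f\sin(\theta-\phi)+\hat P_f\sin\theta|^2=\tfrac12\Gamma_f\,(1-D_f\cos2\theta-S_f\sin2\theta).\tag{5}$$

**Power Counting:** Let $\delta={\rm diag}(\delta_u,\delta_d,\delta_s)$ be the traceless part of the quark mass matrix, and $\hat m=(m_u+m_d)/2$. Our basic assumption is that one may expand in $\delta$ about the SU(3)-symmetric point.

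The leading term of $\Pi$ is of order $(m_d-m_u)/(m_s-\hat m)$ and comes from $\pi^0$–$\eta$ mixing. We keep it and all terms of order $m_d-m_u$. We drop terms of order $(m_d-m_u)(m_s-\hat m)$, which are of relative order $\delta^2$.

**Flavor Basis:** The mass eigenvectors are not analytic at $\delta=0$, so the expansion must be made in a fixed basis. Let $Z_{an}$ be the overlap of an octet interpolating field $a$ with the meson $n$. Write $Z=\Sigma O$, with $\Sigma$ symmetric and positive and $O$ orthogonal.

A sum of residues over all eight meson poles is a contour integral of a Green function. It is therefore SU(3) covariant, and stays regular when the poles merge. For the two-point function and its first moment in $p^2$, these sums are $\Sigma^2$ and $\Sigma\mu\Sigma$, where $\mu=O\,{\rm diag}(M_n^2)\,O^T$. For the decay Green function the sum is $(\Sigma\otimes\Sigma)(O\otimes O)P$.

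Thus $\mu$ and the flavor-basis amplitudes $(O\otimes O)P$ are regular covariant functions of $\delta$. To first order in $m_d-m_u$,
$$P(\pi^+\pi^0)=P(\pi^+\pi_3)+\epsilon\,P(\pi^+\eta),\qquad \epsilon=-\frac{\mu_{38}}{M_\eta^2-M_\pi^2}.\tag{6}$$
Here $\eta$ is the physical meson. The $\eta'$ is not degenerate with the octet, so its mixing with both $\eta$ and $\pi^0$ is contained in the expansion coefficients.

Let $\Phi$ be the octet matrix, with $\Phi_{ud}=\pi^+$, $\Phi_{us}=K^+$, $\Phi_{ds}=K^0$ and diagonal
$$\left(\frac{\pi_3}{\sqrt2}+\frac{\eta_8}{\sqrt6},\ -\frac{\pi_3}{\sqrt2}+\frac{\eta_8}{\sqrt6},\ -\frac{2\eta_8}{\sqrt6}\right).$$
The term linear in $t$ in the Cayley–Hamilton identity for $\Phi+t\delta$ reads
$$\delta\Phi^2+\Phi\delta\Phi+\Phi^2\delta=\tfrac12\delta\,{\rm tr}\,\Phi^2+\Phi\,{\rm tr}(\delta\Phi)+{\rm tr}(\delta\Phi^2).\tag{7}$$

**Mixing Angle:** We need $\mu$ to second order in $\delta$. Multiplying Eq. (7) by $\delta$ and taking the trace eliminates ${\rm tr}(\delta\Phi\delta\Phi)$. The general mass term is then
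$$a\,{\rm tr}\,\Phi^2+{\rm tr}(w\Phi^2)+c\,[{\rm tr}(\delta\Phi)]^2,$$
with $w$ diagonal. Put $\delta_3=(m_u-m_d)/\sqrt2$ and $\delta_8=-2(m_s-\hat m)/\sqrt6$. Reading off the entries gives
$$\begin{aligned}\Delta_K&\equiv(M_{K^0}^2-M_{K^+}^2)_{\rm QCD}=\tfrac12(w_d-w_u),\\ G&\equiv M_\eta^2-\tfrac13(4M_K^2-M_\pi^2)=c\,\delta_8^2,\\ \mu_{38}&=-\Delta_K/\sqrt3+c\,\delta_3\delta_8 .\end{aligned}$$
Define $\rho=\Delta_K/(M_K^2-M_\pi^2)$. It equals $(m_d-m_u)/(m_s-\hat m)$ up to a relative correction of order $\delta$, so $c\,\delta_3\delta_8=\sqrt3\rho G/2$ to our accuracy. Using $M_K^2-M_\pi^2=\frac34(M_\eta^2-M_\pi^2-G)$, we find
$$\epsilon=\frac{\sqrt3}{4}\rho\chi,\qquad \chi=1-\frac{3G}{M_\eta^2-M_\pi^2}.\tag{8}$$
The factor $\chi$ is known from Leutwyler's analysis of $\eta\to3\pi$ [13].

**Penguin Amplitudes:** For spectator flavor $i$ and the transition $\bar b\to\bar q$, the amplitude is the element $X_{iq}$ of a covariant matrix quadratic in $\Phi$. Through first order in $\delta$, the possible terms are $\Phi^2$, ${\rm tr}\,\Phi^2$ and the six terms in Eq. (7). That identity removes $\Phi\,{\rm tr}(\delta\Phi)$. For $i\ne q$ the diagonal matrices do not contribute, which leaves
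$$X_{iq}=\sum_k\Phi_{ik}\Phi_{kq}\,(c_0+c_1\delta_i+c_2\delta_q+c_3\delta_k).\tag{9}$$
The $c_n$ are arbitrary complex numbers. Call the bracket $f_k$ for $(i,q)=(u,d)$ and $g_k$ for $(u,s)$. Apart from CKM factors,
$$\begin{aligned}P(\pi^+\pi_3)&=\frac{f_u-f_d}{\sqrt2},&P(\pi^+\eta)&=\frac{f_u+f_d}{\sqrt6},&P(K^+\bar K^0)&=f_s,\\ P(K^+\pi_3)&=\frac{g_u}{\sqrt2},&P(K^+\eta)&=\frac{g_u-2g_s}{\sqrt6},&P(K^0\pi^+)&=g_d .\end{aligned}\tag{10}$$
The $\eta$ amplitudes are needed only in the isospin limit.

**The Sum Rule:** The single coefficient $c_3$ controls both an SU(3)-breaking difference and the isospin-breaking amplitude:
$$Y\equiv c_3(m_s-\hat m)=P(K^+\bar K^0)-\sqrt{\tfrac32}\,P(\pi^+\eta),\qquad P(\pi^+\pi_3)=-\frac{\rho\,Y}{\sqrt2}.\tag{11}$$
The amplitude $P(\pi^+\pi_3)$ vanishes at $m_u=m_d$ for every $m_s$. Its higher-order terms therefore carry a factor $m_d-m_u$, as the power counting requires. Eqs. (6), (8) and (11) give our main result:
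$$\boxed{P(\pi^+\pi^0)=\rho\left[\frac{\sqrt3}{4}(\chi+2)\,P(\pi^+\eta)-\frac{1}{\sqrt2}\,P(K^+\bar K^0)\right]}\tag{12}$$
Both coefficients are fixed by meson masses. With $y=Y/[\sqrt{3/2}\,P(\pi^+\eta)]$, the sum rule becomes
$$P(\pi^+\pi^0)=\epsilon_{\rm eff}\,P(\pi^+\eta),\qquad \epsilon_{\rm eff}=\frac{\sqrt3}{4}\rho\,(\chi-2y).\tag{13}$$

The parameter $y$ also appears in penguin-dominated $b\to s$ decays. In the isospin limit, Eq. (9) gives $P(K^0\pi^0)=-g_d/\sqrt2$ and $P(K^0\eta)=(g_d-2g_s)/\sqrt6$. Therefore
$$z\equiv\frac{\sqrt3\,P(K^0\eta)}{P(K^0\pi^0)}=1+\frac{2Y}{g_d}=1+2y+O(\delta^2).\tag{14}$$

## 3. Comparison with the Mixing Approach

**Numerical Coefficients:** We take $M_\pi=135.0$ MeV, $M_K=494.5$ MeV and $M_\eta=547.9$ MeV. The electromagnetic part of $M_{K^+}^2-M_{K^0}^2$ is $1.8\pm0.2$ times the pion splitting [14], which gives $\Delta_K=(6.2\pm0.3)\times10^{-3}\ {\rm GeV}^2$. Then
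$$\rho=0.0272\pm0.0011,\qquad \chi=1.21,$$
$$P(\pi^+\pi^0)=0.0378\,P(\pi^+\eta)-0.0192\,P(K^+\bar K^0).\tag{15}$$

**Nonet Mixing:** In the mixing approach, a neutral meson with quark content $x_q$ is produced together with a $\pi^+$ with amplitude $(x_u+x_d)p+(x_u+x_d+x_s)s$. One also has $P(K^+\bar K^0)=p$. For a quark-flavor mixing angle of $39.3^\circ$ [15],
$$P(\pi^+\eta)=1.094\,p+0.461\,s,\qquad P(\pi^+\eta')=0.896\,p+1.670\,s .$$
The $\eta$ and $\eta'$ admixtures in the $\pi^0$ are $0.017$ and $0.004$ [7, 15]. They give $P(\pi^+\pi^0)=0.022\,p+0.015\,s$. Eq. (15), which has no $\eta'$ input, gives $0.022\,p+0.017\,s$.

**Breaking beyond Mixing:** Suppose that creating an $s\bar s$ pair changes $P(K^+\bar K^0)$ to $p(1+\kappa)$. Eq. (15) then adds $-0.019\,\kappa p$, a term absent in the mixing approach. For $|\kappa|=0.3$ it is a quarter of the $p$ contribution.

**Kinematic Breaking:** As a second check, take a pure octet with lowest-order masses, so that $\chi=1$. Multiply each symmetric amplitude by $1+kM^2$, where $M$ is the mass of the meson containing the spectator. Directly, $P(\pi^+\pi^0)=2\epsilon(1+kM_\pi^2)/\sqrt6$. The right side of Eq. (12) is
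$$\frac{\epsilon}{\sqrt6}\left[2+k\,(3M_\eta^2+3M_\pi^2-4M_K^2)\right].$$
The two agree exactly by the Gell-Mann–Okubo relation.

## 4. Numerical Results

| Mode | $10^6\,Br$ | CP asymmetries |
|---|---|---|
| $\pi^+\pi^-$ | $5.4\pm0.2$ | $C=-0.314\pm0.030$, $S=-0.67\pm0.03$ |
| $\pi^0\pi^0$ | $1.5\pm0.2$ | $C=-0.25\pm0.20$, $S=0.61\pm0.78$ |
| $\pi^+\pi^0$ | $5.33\pm0.27$ | $A_{CP}=-0.012\pm0.031$ |
| $\pi^0\eta$ | $0.41\pm0.17$ ($<0.65$ at 90% C.L.) | |
| $K^+\bar K^0$ | $1.31\pm0.17$ | |
| $K^0\eta$ | $1.23\pm0.26$ | |
| $K^0\pi^0$ | $10.1\pm0.4$ | |

*Table 1. Rounded inputs from Refs. [2, 4, 9, 16]. We use $\tau_{B^+}/\tau_{B^0}=1.076$.*

**Effective Mixing Angle:** The $K^0\eta$ and $K^0\pi^0$ rates give $|z|=0.60\pm0.07$. Tree and electroweak penguin terms affect this ratio only in combination with SU(3) breaking, because U-spin gives $\sqrt3A(K^0\eta_8)=A(K^0\pi_3)$ for the full Hamiltonian. To allow for them we use
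$$0.4\le|z|\le0.8,\qquad |1-z|\le1 .\tag{16}$$
The second condition is $|y|\le1/2$. It is our quantitative form of the assumption that SU(3) breaking can be expanded.

Eqs. (13) and (14) give $\chi-2y=\chi+1-z$, and
$$|\chi+1-z|^2=\chi^2+\chi(1-|z|^2)+(\chi+1)|1-z|^2 .$$
In the region (16) the modulus lies between 1.41 and 2.17. Hence
$$0.0166\le|\epsilon_{\rm eff}|\le0.0255 .\tag{17}$$

We can test the truncation by identifying $g_d$ with $f_s$ in Eq. (14). This changes only second-order terms and gives $y=(z-1)/(3-z)$. The whole disk $|z|\le0.8$, with no condition on the phase, then gives $0.0164\le|\epsilon_{\rm eff}|\le0.0254$.

The $b\to d$ data give a separate check. If penguins dominate both modes, then $|1+y|=(\Gamma_{K^+\bar K^0}/3\Gamma_{\pi^0\eta})^{1/2}=1.0\pm0.2$. This is consistent with the value $0.8$ obtained for $z=0.6$.

**Size of the Penguin Contamination:** The effects on $B\to\pi\pi$ are governed by
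$$r=\frac{|\Pi|\sin\phi}{|W|},\qquad \Theta=\arg\frac{W}{\hat P_{+-}},\qquad \omega=\arg\frac{\Pi}{\hat P_{+-}} .$$
In these small corrections we may set $|W|=\sqrt{2\Gamma_{+0}}=3.15$. Isospin gives $|P(\pi^+\eta)|=\sqrt2\,|P(\pi^0\eta)|$, and Eq. (4) gives $|P(\pi^0\eta)|\sin\phi\le\sqrt{\Gamma_{\pi^0\eta}}$. With the upper limit in Table 1,
$$r\le|\epsilon_{\rm eff}|\sqrt{\frac{2\,\Gamma_{\pi^0\eta}}{\Gamma_{+0}}}\le0.0131 .\tag{18}$$

The first inequality should be nearly saturated. The decay $B^0\to\pi^0\eta$ has no color-allowed tree, and its color-suppressed trees cancel in the SU(3) limit [7]. Assuming a saturation factor of $0.9\pm0.1$ and using the measured rate, we estimate
$$r=0.0077\pm0.0025 .\tag{19}$$

**Strong Phases:** The measured direct asymmetries fix $\Theta$. To zeroth order in $\Pi$, Eq. (4) gives
$$\sin\Theta=\frac{\Gamma_{+-}C_{+-}-2\Gamma_{00}C_{00}}{2|W|\,N_{+-}(\phi)}=-0.18\pm0.12 .\tag{20}$$
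We have used the Standard Model branch $D_{+-}<0$ and the reference value $\phi=93^\circ$, for which $N_{+-}=0.84$. At $\phi=82^\circ$, $|\sin\Theta|$ is smaller. At 90% C.L. we have $|\cos\Theta|\ge0.94$.

To find the sign, put $A'=e^{i\phi}A_{+-}$. Then
$$2\sin\phi\,{\rm Re}(\hat P_{+-}A'^*)=-\Gamma_{+-}(S_{+-}\cos2\phi-D_{+-}\sin2\phi)<0 .$$
The measured sides of the $B^0$ isospin triangle put $A'$ about $20^\circ$ from $W$. Eq. (20) puts $\hat P_{+-}$ within $20^\circ$ of $\pm W$. It follows that $\cos\Theta<0$.

The phase $\omega$ is not measured, but it is parametrically small. In the SU(3) limit $\Pi=\rho c_0/2$ and $P_{+-}=c_0+2c_4$, where $c_4$ multiplies ${\rm tr}\,\Phi^2$. The ratio of the $B_s\to\pi^+\pi^-$ and $B^0\to K^+\pi^-$ rates [2] gives $|2c_4/c_0|\simeq0.2$. Thus $1-\cos\omega$ is quadratic in this ratio and in SU(3) breaking.

**Direct CP Asymmetry of $B^+\to\pi^+\pi^0$:** Eqs. (2) and (4) give the contribution of $m_d-m_u$ to $A_{CP}=-C_{+0}$:
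$$A_{CP}=2r\sin(\omega-\Theta)\simeq2r\,(0.18\cos\omega-0.98\sin\omega),\qquad |A_{CP}|\le2.6\% .\tag{21}$$
The bound holds for any $\omega$ and $\Theta$. The first term is about $0.3\%$, the size estimated in Ref. [9]. The second term does not vanish with the asymmetries of the neutral modes, and it dominates for $|\omega|\gtrsim10^\circ$. A precise measurement of this asymmetry would therefore mainly constrain $\omega$.

## 5. Determination of $\phi_2$ and $\phi_3$

### A. Extraction of $\phi_2$ from $B^0\to\pi^+\pi^-$ and $\pi^0\pi^0$

The usual analysis takes the base of the isospin triangles from $B^+\to\pi^+\pi^0$. A $\Delta I=5/2$ tree amplitude changes this length by a fraction $e$. Mixing alone gives $|e|\simeq1.6\%$ [7], and the rest is unknown.

By the law of cosines, the angle between the base and $A_{+-}$ changes by $|e|\cot\psi$ in magnitude, where $\psi$ is the angle between the base and the $\pi^0\pi^0$ side. Table 1 gives $\cot\psi=2.0$ for $B^0$ and $0.64$ for $\bar B^0$. On the solution near $83^\circ$ the two changes add, and $\phi_2$ moves by half their sum. This is $0.8^\circ$ for each percent of $e$, and the sensitivity grows as the $B^0$ triangle flattens.

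A measurement of $S_{00}$ lets us avoid this error. We define $\tilde\phi$ by
$$N_{+-}(\tilde\phi)=\sqrt2\,N_{00}(\tilde\phi).\tag{22}$$
If $\Pi=0$, Eq. (5) shows that $\tilde\phi=\phi$ is a solution for arbitrary $T_{+-}$ and $T_{00}$. Isospin breaking in the tree amplitudes thus drops out to all orders. This step is a direct use of Charles's formula [12]. A similar observation for $B\to\rho\pi$ is due to Gardner and Meißner [17], and $S_{00}$ was proposed as a probe of $\Delta I=5/2$ in Ref. [18].

Eq. (22), once squared, is linear in $\cos2\tilde\phi$ and $\sin2\tilde\phi$. Its solutions are
$$2\tilde\phi=\arg V\pm\arccos\frac{\Gamma_{+-}-2\Gamma_{00}}{|V|},\qquad V=\Gamma_{+-}(D_{+-}+iS_{+-})-2\Gamma_{00}(D_{00}+iS_{00}).\tag{23}$$

We now restore $\Pi$. Put $x=\sin(\tilde\phi-\phi)/\sin\tilde\phi$ and $L=T_{+-}x+\hat P_{+-}$. By Eqs. (1) and (5), condition (22) becomes
$$|L|=|L-Wx-\Pi| .$$
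To first order this says ${\rm Re}[(Wx+\Pi)\hat P_{+-}^*]=0$, so
$$\tilde\phi-\phi=-\,r\,\frac{\cos\omega}{\cos\Theta}.\tag{24}$$
This is the complete first-order effect of $m_d-m_u$ on the method. Eqs. (18) and (20) give, for any $\omega$,
$$|\tilde\phi-\phi|\le0.8^\circ .\tag{25}$$
Dropping the second condition in Eq. (16) would raise this to $1.1^\circ$.

For a central value we use Eq. (19), assume $|\omega|\le45^\circ$, and add a 20% truncation error in quadrature. This gives $\tilde\phi-\phi=(0.38\pm0.16)^\circ$. Together with Eq. (3),
$$\boxed{\phi_2=\tilde\phi-1.8^\circ-(0.4\pm0.2)^\circ}\tag{26}$$
The last term is an estimate, since it depends on the assumed saturation factor and range of $\omega$. The bound (25) depends on neither.

| Source | Earlier status | Present method |
|---|---|---|
| $Q_{9,10}$ | known [5] | unchanged |
| $m_d-m_u$ in penguins | mixing part below $1.4^\circ$ [7]; the rest estimated [6, 9] | total $(0.4\pm0.2)^\circ$, at most $0.8^\circ$ |
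| Isospin breaking in trees | only the mixing part known [7] | no effect |
| QED in penguins; $Q_{7,8}$ | estimated | not calculated |

*Table 2. Isospin-breaking corrections to $\phi_2$ from $B\to\pi\pi$.*

The numerical reduction from $1.4^\circ$ to $0.8^\circ$ is due to newer data. With the present $\pi^0\eta$ limit and $Br(\pi^0\eta')\lesssim2\times10^{-6}$, the formula of Ref. [7] gives about $0.7^\circ$ for mixing alone. The gain is that Eqs. (25) and (26) leave out no term of order $m_d-m_u$.

The last row of Table 2 enters only through the ratio $|\hat P_{00}/\hat P_{+-}|$. By Eq. (24), each percent in this ratio shifts $\phi_2$ by $0.01\,N_{+-}/(|W||\cos\Theta|)=0.16^\circ$.

Present data cannot yet use this accuracy. The central values of Table 1, with both $D_f<0$ and the lower sign in Eq. (23), give $\tilde\phi\simeq96^\circ$. This moves from $105^\circ$ to $85^\circ$ as $S_{00}$ goes from zero to its largest allowed value.

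### B. Extraction of $\phi_3$ from $B^+\to K^+\pi^0$ and $K^0\pi^+$

The method of Neubert and Rosner [19] assumes that the $I=3/2$ amplitude has no QCD penguin:
$$\sqrt2A(K^+\pi^0)-A(K^0\pi^+)=t\,(e^{i\phi_3}-q).$$
Here $q\simeq0.66$ describes the electroweak penguin, and $|t/P(K^0\pi^+)|\simeq0.2$.

By Eq. (10), $m_d-m_u$ adds $g_u-g_d+\sqrt2\,\epsilon P(K^+\eta)$ to this combination. We insert $g_u-g_d=-\rho Y$, $Y=(z-1)g_d/2$ and $P(K^+\eta)=-zg_d/\sqrt6$. The result is a second sum rule:
$$\sqrt2P(K^+\pi^0)-P(K^0\pi^+)=\kappa_K\,P(K^0\pi^+),\qquad \kappa_K=\frac{\rho}{4}\,[\,2-(\chi+2)z\,].\tag{27}$$
Numerically $\kappa_K=0.0136-0.0218\,z$. Mixing and direct breaking cancel at $z=0.62$, close to the measured modulus. Over the region (16),
$$-0.004\le{\rm Re}\,\kappa_K\le0.012,\qquad |\kappa_K|\le0.018 .\tag{28}$$
The ratio $2\Gamma_{K^+\pi^0}/\Gamma_{K^0\pi^+}$ therefore changes by about $2\,{\rm Re}\,\kappa_K$, between $-0.8\%$ and $2.4\%$.

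The correction acts as a shift $|\Delta q|\le0.09$. Holding the measured phase $\arg(e^{i\phi_3}-q)$ fixed gives
$$\Delta\phi_3=-\frac{\sin\phi_3}{1-q\cos\phi_3}\,{\rm Re}\,\Delta q .\tag{29}$$
At $\phi_3=65^\circ$ this is at most about $6^\circ$, and it is negligible if $z\simeq0.6$. Since the phase of $z$ is not measured, the relation $\phi_3=180^\circ-\phi_1-\phi_2$ with Eq. (26) is theoretically the more accurate route.

## 6. Summary and Outlook

We have shown that the QCD penguin contamination induced by $m_d-m_u$ in the $I=2$ $\pi\pi$ and $I=3/2$ $K\pi$ amplitudes is fixed by meson masses and isospin-conserving decay amplitudes. The sum rules (12) and (27) hold up to relative corrections of second order in SU(3) breaking.

They bound the induced direct CP asymmetry of $B^+\to\pi^+\pi^0$ by 2.6%. For $\phi_2$ from the neutral modes, they turn the whole effect of $m_d-m_u$ into a correction of at most $0.8^\circ$, with an estimated uncertainty of $0.2^\circ$.

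We have not recalculated the $\pi^+\pi^-$ and $K^+\pi^-$ asymmetries, and the present experimental error on $\phi_2$ is unchanged. The most useful measurements are now $S_{\pi^0\pi^0}$ and the rate and time dependence of $B^0\to\pi^0\eta$. Through Eq. (5), the latter would remove the saturation assumption in Eq. (19). The remaining theoretical task is to calculate the QED and $Q_{7,8}$ corrections to the single ratio $|\hat P_{00}/\hat P_{+-}|$.
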